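\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{Vanishing thresholds and metastable densities\\ of the contact process are local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider any sequence of finite connected graphs that converges locally to an extremal limit. We prove that if the contact process on the limit has critical value zero, then the process on the finite graphs survives for an exponentially long time at every infection rate. For all but countably many rates, its density at all diverging times up to an exponential one converges to the survival probability of the limit. No expansion, independence, geometry or degree bound is assumed. The same conclusions hold whenever the infection rate exceeds a universal constant times a universal power of a small critical value. For sparse graphs, the fast/slow threshold therefore vanishes if and only if the critical value of the limit does. For arbitrary critical values, we show that the density is local as soon as the infection started from a typical large ball survives.
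\end{abstract}

\section{Introduction and main results}

\subsection*{The contact process}
All graphs are simple and locally finite. We write $B(x,r)$ for the ball of radius $r$ around $x$, and $N[S]$ for the union of $S$ and its neighbours. In the contact process on a graph $G$, infected vertices recover at rate $1$ and infect each neighbour at rate $\lambda$. Its law is $\PP^\lambda_G$. The set of vertices infected at time $t$, starting from $A$, is $\xi^A_t$, and $\tau(A)$ is the extinction time. We freely use monotonicity, self-duality and the Harris inequality, see \cite{Liggett}. For an infinite connected rooted graph $(G,o)$, the survival/extinction threshold is
\[
\lambda_1(G)=\inf\{\lambda>0\colon \PP^\lambda_G(\tau(o)=\infty)>0\}.
\]

\subsection*{The fast/slow threshold and the metastable density}
We adopt the setting of Jahnel, L\"uchtrath and M\"onch \cite{JLM}. Throughout, $G_n=(V_n,E_n)$ are finite connected random graphs with $|V_n|\to\infty$ in probability, and $o_n$ is a uniform vertex of $G_n$. We assume that $(G_n)$ converges locally in probability to a rooted graph $(G,o)$ whose law $\Q$ is extremal among unimodular laws \cite{AL}. Then $\lambda_1(G)$ is almost surely equal to a constant $\lambda_1(\Q)$. Writing $\P^\lambda$ for annealed laws, put
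\[
\eta_\lambda=\P^\lambda(\tau(o)=\infty),\qquad \rho_n(t)=|\xi^{V_n}_t|/|V_n|,
\]
\[
\lambda_+=\sup\big\{\lambda>0\colon \P^\lambda\big(\tau(V_n)>e^{c|V_n|}\big)\to0\text{ for all }c>0\big\},\qquad \sup\emptyset=0 .
\]
The sequence is \emph{sparse} if the degrees of $o_n$ are uniformly integrable.

Two questions are at the centre of \cite{JLM}. When is $\lambda_+=\lambda_1(\Q)$? And when does $\rho_n(t_n)$ converge to $\eta_\lambda$ for large times $t_n$? One half of each is answered there in general:
\begin{align}
&\P^\lambda\big(\rho_n(t_n)\ge\eta_\lambda+\varepsilon\big)\to0\quad\text{for all }\varepsilon>0\text{ and }t_n\to\infty, \label{eq:upper}\\
&\lambda_+\ge\lambda_1(\Q)\quad\text{if $(G_n)$ is sparse}; \label{eq:lower}
\end{align}
see \cite[Theorems 1.4 and 1.6]{JLM}. The other halves ask us to turn survival on the limit into survival on $G_n$ for times far beyond those that local convergence controls. So far, this has been done model by model.

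\subsection*{Overview of main results}
Our main theorem supplies both missing halves whenever $\lambda_1(\Q)$ is small compared to $\lambda$. In particular, it applies at every rate if $\lambda_1(\Q)=0$, as is typical of scale-free networks. Observation times $t_n$ may depend on $G_n$, in which case $t_n\to\infty$ is meant in probability.

\begin{theorem}\label{thm:main}
There are universal constants $c_*,C_*>0$ with the following property. Let $\lambda>0$ and suppose that
\begin{equation}\label{eq:hyp}
\lambda_1(\Q)<c_*\min\{\lambda,1\}^{C_*}.
\end{equation}
Then there is $c=c(\Q,\lambda)>0$ such that:
\begin{enumerate}
\item[(a)] $\P^\lambda\big(\tau(V_n)>e^{c|V_n|}\big)\to1$.
\item[(b)] If $\lambda$ is a continuity point of $\lambda\mapsto\eta_\lambda$, then $\rho_n(t_n)\to\eta_\lambda$ in probability for all $t_n\to\infty$ with $t_n\le e^{c|V_n|}$.
\end{enumerate}
\end{theorem}

Since $\eta_\lambda$ is monotone, part (b) excludes at most countably many rates. Together with \eqref{eq:lower}, part (a) locates the fast/slow threshold.

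\begin{corollary}\label{cor:main}
Let $(G_n)$ be sparse. Then $\lambda_+=0$ if and only if $\lambda_1(\Q)=0$. More generally, if $\lambda_1(\Q)<c_*$, then
\[
\lambda_1(\Q)\le\lambda_+\le\big(\lambda_1(\Q)/c_*\big)^{1/C_*}.
\]
\end{corollary}

Part (b) rests on a criterion that does not need \eqref{eq:hyp}. By \cite[Corollary 1.9]{JLM}, convergence of the density is equivalent to an almost-local condition: an infection that has travelled far rarely dies before time $t_n$. Such an infection may have reached very atypical parts of the graph. We show that only typical starting configurations need to be examined.

\begin{theorem}\label{thm:criterion}
Let $\lambda$ be a continuity point of $\lambda\mapsto\eta_\lambda$ and let $t_n\to\infty$. If
\begin{equation}\label{eq:noholes}
\lim_{r\to\infty}\limsup_{n\to\infty}\P^\lambda\big(\xi^{B(o_n,r)}_{t_n}=\emptyset\big)=0,
\end{equation}
then $\rho_n(t_n)\to\eta_\lambda$ in probability.
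\end{theorem}

\begin{remark}
We do not prove that $\lambda_+=\lambda_1(\Q)$ when $\lambda_1(\Q)>0$, although we expect this for every sparse connected sequence with an extremal limit. We also leave open whether the continuity assumption can be removed.
\end{remark}

\subsection*{Further discussion and related work}
Long survival at every rate on power-law configuration models was discovered by Chatterjee and Durrett \cite{CD}. The exponential scale was reached in \cite{MMVY}, and in \cite{BNNS} for all degree laws without exponential moments. For configuration models, the identity $\lambda_+=\lambda_1$ follows from \cite{NNS} and \cite{JLM}. Spatial models are treated in \cite{LMSV,BHSV}, and \cite{LMSV} also identifies the density on hyperbolic random graphs.

Closest to Theorem~\ref{thm:main}(a) is the work of Komj\'athy, Seiler and Valesin \cite{KSV} on random intersection graphs, where survival at all rates can be caused by hubs or by cliques. They point out that survival on the limit need not guarantee long survival on the finite graphs, and they bridge this gap for their model by an embedding algorithm. Theorem~\ref{thm:main} shows that for vanishing thresholds there is no such gap on connected graphs. By \cite{JLM2}, it applies in particular whenever the bond percolation threshold of the limit is zero.

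The corresponding statement for percolation is false, since the giant component is not a local quantity \cite{vdH}. For example, join many copies of a large graph into a chain by single edges. Percolation destroys the chain, whereas the contact process has time to cross its bottlenecks. For general connected graphs, earlier lower bounds on the extinction time require $\lambda>\lambda_1(\Z)$ \cite{MMVY,SV}.

Several of our tools have precedents.
\begin{itemize}
\item The comparison of connection probabilities in Section~\ref{sec:traps} is in the spirit of \cite{McD,BJK}.
\item The renormalisation in Section~\ref{sec:chain} belongs to the family of multiscale arguments in \cite{BDS,KSidV,HSST}. Its decimation rules resemble those of the strong-disorder heuristics \cite{HIV}, and its merging step follows the product bound of \cite{SV}.
\item Lemma~\ref{lem:extinct} uses the delayed recoveries of \cite{BNNS}.
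\item Proposition~\ref{prop:nohide} exploits the principle of \cite{Van} that conditioning on a decreasing event can be weaker than lowering the parameter.
\end{itemize}

\subsection*{Overview of the proof section}
We assign to each finite set a weight that counts both its neighbours and the logarithms of its degrees. Sections~\ref{sec:prep}--\ref{sec:traps} show that connected sets of large weight trap the infection for a time exponential in their size. In Section~\ref{sec:local}, we deduce from \eqref{eq:hyp} that the root of the limit lies in such sets at all large scales, and that this persists in $G_n$ up to linear scales. Section~\ref{sec:density} proves Theorem~\ref{thm:criterion} and then Theorem~\ref{thm:main}.

\section{Proofs}

\subsection{Preparatory and auxiliary results}\label{sec:prep}
We use the graphical representation by recovery marks and infection arrows. Infection paths have finitely many jumps. The letters $c,C$ denote positive universal constants that may change from line to line, except where $c$ is the rate in Theorem~\ref{thm:main}. In Sections~\ref{sec:prep}--\ref{sec:local} we fix $\lambda\in(0,1]$. For finite sets $A,D$ put
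\[
f(A,D)=-\log\PP^\lambda_G\big(\xi^A_1\cap D=\emptyset\big).
\]
This quantity increases with $A$, $D$ and the graph. Lower bounds obtained from vertex-disjoint subgraphs add up, by independence.

Let $\varphi(s,t)=\min\{s,t,st\}$ for $s,t\ge0$. This function is increasing and superadditive. For $x,y\in[0,1]$ it satisfies $\varphi(xs,yt)\ge xy\,\varphi(s,t)$ and $\varphi(xs,xt)\le x\,\varphi(s,t)$.

\begin{lemma}\label{lem:star}
There is a universal $c_1\in(0,1]$ such that $f(A,D)\ge c_1\varphi(\lambda|A|,\lambda|D|)$ for all subsets $A,D$ of a star.
\end{lemma}
\begin{proof}
Let $v$ be the centre, and let $a=|A|$ and $d=|D|$ be positive. Vertices without recovery marks show that $f(A,D)\ge|A\cap D|/e$. This suffices if $|A\cap D|\ge\min\{a,d\}/2$. Otherwise we remove $A\cap D$ from both sets, which changes $\varphi$ by at most a factor $4$. So assume that $A$ and $D$ are disjoint.

If $A=\{v\}$, then with probability at least $c\min\{1,\lambda d\}$ the centre does not recover and infects a leaf in $D$ that does not recover. This suffices, and the case $D=\{v\}$ is dual. In the remaining cases we may remove $v$ from both sets, losing at most a factor $2$.

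Let $a'$ and $d'$ count the leaves in $A$ and $D$ without recovery marks in $[0,1]$. Divide $[0,1]$ into $k=\max\{1,\lfloor\lambda\min\{a',d'\}\rfloor\}$ equal intervals. Each interval independently produces a connection with probability at least
\[
e^{-1}\big(1-e^{-\lambda a'/2k}\big)\big(1-e^{-\lambda d'/2k}\big).
\]
Indeed, it suffices to have no recovery at $v$, an incoming arrow in the first half and an outgoing arrow in the second. The conditional probability of no connection is therefore at most
\[
\exp\big(-c\,\varphi(\lambda a',\lambda d')\big)\le\exp\Big(-\theta\,\frac{a'}{a}\,\frac{d'}{d}\Big),\qquad\theta=c\,\varphi(\lambda a,\lambda d)\le\min\{a,d\}.
\]
The variables $a'$ and $d'$ are independent binomials, and $\E e^{-xa'/a}\le e^{-x/2e}$ for $x\in[0,a]$. Using this bound for $a'$ and then for $d'$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:degree}
There are universal $c_2,C_2>0$ such that, in any graph, every finite set $A$ of vertices of degree at least $(2/\lambda)^{C_2}$ satisfies
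\[
f(A,A)\ge c_2\sum_{v\in A}\log\deg v .
\]
\end{lemma}
\begin{proof}
\emph{Reduction to equal degrees.} Put $d_k=2^{2^{k-1}}$ and say that $v\in A$ has class $k$ if $d_k^2\le\deg v<d_k^4$. Label the vertices independently, using the label $0$ with probability $1/2$ and the label $k\ge1$ with probability $2^{-k-1}$. If $C_2$ is large, a vertex of class $k$ has label $0$ and at least $d_k$ neighbours of label $k$ with probability at least $1/4$. Fix a labelling for which these vertices carry a quarter of $\sum_{v\in A}\log\deg v$, and let each of them keep $d_k$ edges to vertices of label $k$.

Different classes now give vertex-disjoint bipartite graphs. So it suffices to prove $f(A,A)\ge c|A|\log d$ on a bipartite graph with parts $A$ and $U$, where all vertices of $A$ have degree $d\ge(2/\lambda)^{C_2/4}$.

\emph{Private neighbours.} Repeatedly remove a vertex of $U$ with fewer than $\sqrt d$ remaining neighbours, or a vertex of $A$ that has lost at least $d/2$ neighbours. Let $A'$ and $U'$ be what remains at the end.

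Assign each removed vertex of $U$ independently to a uniform one of the neighbours it had when it was removed, if there are any. Each vertex of $A\setminus A'$ receives at least $\sqrt d/4$ vertices with probability at least $1/2$. Hence half of the vertices of $A\setminus A'$ are centres of disjoint stars with at least $\sqrt d/4$ leaves.

Put $s=d^{-1/8}$. Such a centre, if infected at time $0$, is infected at time $1$ provided that it has no recovery in $[0,s]\cup[1-s,1]$ and some leaf without recoveries receives an arrow in $[0,s]$ and returns one in $[1-s,1]$. This fails with probability at most $2s+\exp(-c\lambda^2s^2\sqrt d)\le d^{-1/10}$. The claim follows if $|A'|\le|A|/2$.

\emph{Shared neighbours.} Otherwise we work on the graph induced by $A'\cup U'$. Degrees in $A'$ lie in $[d/2,d]$, and $u\in U'$ has degree $n_u\ge\sqrt d$. In particular, $|U'|\le\sqrt d\,|A'|$. Let $x_u$ be the number of infected neighbours of $u$, and put
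\[
\pi_u=1-x_u/n_u,\qquad m=\tfrac1{16}\log d,\qquad\beta=\frac{2e^m}{\lambda d},\qquad
\Phi(\xi)=\frac md\sum_{u\in U'}\sum_{i=0}^{x_u-1}\Big(1-\frac i{n_u}\Big)+\beta|\xi\cap U'| .
\]
We bound the four contributions to $e^{\Phi}Le^{-\Phi}$, where $L$ is the generator.
\begin{itemize}
\item A recovery at $v\in A'$ lowers $\Phi$ by $m\phi_v$, where $\phi_v=\frac1d\sum_{u\sim v}(\pi_u+1/n_u)\le1$. As $e^{m\phi_v}-1\le e^m\phi_v$, these recoveries contribute at most $\frac{e^m}d\sum_ux_u\pi_u+\frac{e^m}d|U'|$. The last term is at most $|A'|$.
\item Recoveries in $U'$ contribute at most $2\beta|U'|\le|A'|$.
\item The infection of a healthy $u\in U'$ contributes at most $-\lambda x_u\beta/2=-e^mx_u/d$. This cancels the term of $u$ in the first item.
\item For a healthy $v\in A'$, let $\sigma_v\le d$ be the sum of $\pi_u$ over its infected neighbours. Its infection has rate at least $\lambda\sigma_v$ and raises $\Phi$ by at least $\sigma_v/d$. It therefore contributes at most $-\lambda\sigma_v^2/(2d)$.
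\end{itemize}
It remains to control the terms of infected $u$ in the first item. Since $\pi\le e^{-m}+e^m\pi^2$, and $n_u\pi_u$ counts the healthy neighbours of $u$,
\[
\frac{e^m}d\sum_{u\text{ infected}}x_u\pi_u\le|A'|+\frac{e^{2m}}d\sum_{u\text{ infected}}n_u\pi_u^2=|A'|+\frac{e^{2m}}d\sum_{v\text{ healthy}}\sigma_v .
\]
Moreover, $e^{2m}\sigma/d-\lambda\sigma^2/(2d)\le e^{4m}/(2\lambda d)\le1$ for all $\sigma$. Altogether, $Le^{-\Phi}\le4|A'|e^{-\Phi}$.

Finally, $\Phi(A')\ge m|A'|/4$, whereas $\Phi(\xi)\le|A'|$ if $\xi\cap A'=\emptyset$. Markov's inequality gives $f(A',A')\ge(m/4-5)|A'|\ge c|A|\log d$.
\end{proof}

\subsection{Oriented percolation with weak columns}\label{sec:chain}
Consider independent oriented bond percolation on $\{1,\dots,L\}\times\frac12\Z$, with a law that is invariant under integer time shifts. From $(i,t)$ there is a vertical bond to $(i,t+\frac12)$. There is also a bond to $(i+1,t+\frac12)$ if $t\in\Z$, and to $(i-1,t+\frac12)$ otherwise. Two paths cannot change their order without meeting.

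Let $\Gamma_0$ be an integer and $K=3200\,\Gamma_0$. Assume that every bond is open with probability at least $2^{-\Gamma_0/2}$. Call $i$ \emph{strong} if its two vertical bonds in a unit of time are both open with probability at least $1-2^{-K}$.

An interval $I$ \emph{has weight $\ell$} if, for every $u\in\N$, the probability that there is no open path inside $I$ from time $0$ to time $u$ is at most $u2^{-\ell}$. We call such a path a \emph{vertical crossing} of $I$. A strong site has weight $K$.

\begin{prop}\label{prop:chain}
There is a universal $\Gamma_*$ with the following property. If $\Gamma_0\ge\Gamma_*$ and the number $L_s$ of strong sites is at least $L/2$, then $\{1,\dots,L\}$ has weight $KL_s/2$.
\end{prop}

Nothing is assumed about the positions of the strong sites. In the proof, neighbouring intervals are merged when the gap between them is easy to cross. An interval that is too light to be merged is given up, and in return the adjacent gaps become cheaper.

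\begin{proof}
All numerical inequalities below hold once $\Gamma\ge\Gamma_0\ge\Gamma_*$ is large.

\emph{Configurations.} Let $w=2^\Gamma$. A \emph{link of cost $B$} from an interval $I$ to an interval $I'$ on its right is an increasing event of probability at least $2^{-B-1}$ with the following properties.
\begin{itemize}
\item It depends only on the bonds in a region $\{(x,t)\colon\psi(x)\le t\le\psi(x)+w\}$, where $x$ ranges over the convex hull of $I\cup I'$.
\item The function $\psi$ takes integer values in $[0,wB]$ and is constant on $I$ and on $I'$.
\item On the event, the region contains an open path from the left end of $I$ to the right end of $I'$.
\end{itemize}
We always carry along a second event with the same cost for the opposite direction. It is constructed in the same way, and we do not describe it separately.

A \emph{$\Gamma$-configuration} consists of disjoint intervals with weights $\ell_i\in[22\Gamma,\Gamma^3]$, and of links with costs $B_i$ between consecutive intervals. We require each link to be either \emph{real}, meaning that $B_i\ge\Gamma/8$, or \emph{free}, meaning that $B_i=0$ and the interval on its left has weight at least $\Gamma^2/32$. Put
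\[
\Psi=\sum_i\ell_i-400\sum_iB_i .
\]
The strong sites form a $\Gamma_0$-configuration. Indeed, a fixed staircase path gives a link of cost $\Gamma_0m$ between consecutive strong sites at distance $m$. With $W_0=KL_s$, this configuration has $\Psi\ge W_0-400\Gamma_0L\ge\frac34W_0$. We now turn a $\Gamma$-configuration into a $4\Gamma$-configuration.

\emph{Amplifying and gluing.} Call a link \emph{cheap} if $B\le\Gamma$ and \emph{expensive} otherwise. Replace each link by the union of $2^{2\Gamma}$ of its time shifts, by successive multiples of $2w$. These shifts are independent, and the new region has height at most $w^*=2^{3\Gamma+1}$ in each column. A cheap link now has probability at least $1-2^{-\Gamma}$ and duration at most $2w^*$. An expensive link has probability at least $2^{-(B-\Gamma)-2}$ and duration at most $wB+w^*$.

To glue two consecutive links at their common interval $I$, shift the second so that its time window over $I$ starts when that of the first ends. In addition, require a vertical crossing of $I$ that spans both windows. This has probability at least $1-2w^*2^{-22\Gamma}\ge1-2^{-\Gamma}$. Both paths traverse $I$ and so meet the vertical crossing, in the correct order. Hence they can be concatenated. The probabilities of glued events are bounded below by the Harris inequality.

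\emph{Merging.} A \emph{run} is a maximal sequence of intervals joined by cheap links. A run of total weight less than $\Gamma^2$ forms a single \emph{group}. Every other run is divided greedily into consecutive groups of total weight in $[\Gamma^2,\Gamma^3+2\Gamma^2]$. A group contains at most $\Gamma^2$ intervals.

We claim that the convex hull $H$ of a group of $k$ intervals, with total weight $\Sigma$, has weight
\begin{equation}\label{eq:merge}
\Sigma-11\Gamma(k-1)\ \ge\ \Sigma/2 .
\end{equation}
Let $k\ge2$. By gluing, $H$ is crossed from left to right within time $2^{4\Gamma}$ with probability at least $1/2$, and likewise from right to left. Divide time into slots of length $s=2^{5\Gamma}$. A slot lacks one of these two crossings with probability at most $2\cdot2^{-2^\Gamma}\le2^{-\Sigma}$. By independence, a pair of consecutive slots contains no vertical crossing of $H$ with probability at most $(2s)^k2^{-\Sigma}$.

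Suppose that neither failure occurs. Two successive vertical crossings then share a slot, and in this slot one of the horizontal crossings leads from the earlier to the later one. A union bound shows that $H$ has no vertical crossing of duration $u$ with probability at most $2u(2s)^k2^{-\Sigma}$. This proves \eqref{eq:merge}.

If there is only one group, we stop. Otherwise, we discard every group whose weight \eqref{eq:merge} is less than $88\Gamma$. Such a group is an entire run. The hulls of the other groups are the new intervals, and their weights lie in $[22\cdot4\Gamma,(4\Gamma)^3]$.

\emph{New links.} For two consecutive new intervals, glue all links from the first old interval of the left one to the last old interval of the right one. Suppose that $q$ of these links are expensive, with costs $B_1,\dots,B_q$, and put
\[
B'=\sum_{i\le q}(B_i-\Gamma/2).
\]
At most $2(q+1)\Gamma^2$ cheap links and vertical crossings are involved. So the glued event has probability at least $1/2$ if $q=0$, and at least $2^{-\sum_i(B_i-\Gamma+3)}\ge2^{-B'}$ if $q\ge1$.

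Over each of the two new intervals, and over each column in between, the region used fits into a window of length $2^{4\Gamma}$. Its total duration is at most $2^{4\Gamma}$ if $q=0$, and at most
\[
w\sum_iB_i+5q\Gamma^2w^*\le2^{4\Gamma}B'
\]
if $q\ge1$. We thus obtain a link of cost $B'$ at scale $4\Gamma$. If $q\ge1$, it is real. If $q=0$, both groups belong to one run and have weight at least $\Gamma^2/2$, so it is free.

\emph{Accounting.} Three operations lower $\sum_i\ell_i$.
\begin{itemize}
\item Merging across a real link loses $11\Gamma$. It also removes a cost of at least $\Gamma/8$, so $\Psi$ does not decrease.
\item Discarding a group loses less than $88\Gamma$. If anything is discarded, there are at most twice as many runs as expensive links. Each expensive link loses at least $\Gamma/2$ of its cost, which raises $\Psi$ by $200\Gamma$ and covers two discarded groups.
\item Merging across a free link loses $11\Gamma$. The total weight never increases, so there are at most $32W_0/\Gamma^2$ free links.
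\end{itemize}
Hence $\Psi$ decreases by at most $352W_0/\Gamma$ at scale $\Gamma$. Summed over $\Gamma=4^j\Gamma_0$, this is at most $W_0/4$. So $\Psi\ge W_0/2$ throughout, and the configuration is never empty. All weights lie in $[22\Gamma,W_0]$, so the procedure must stop. It stops with a single interval of weight at least $W_0/2$.
\end{proof}

\subsection{Heavy connected sets trap the infection}\label{sec:traps}
We fix the parameters
\[
p=\frac{c_1\lambda}{160},\qquad\Gamma_0=\max\{\Gamma_*,\lceil2\log_2(2/p^2)\rceil\},\qquad K=3200\,\Gamma_0,
\]
\[
g=\lceil8(K+2)/p^2\rceil,\qquad g'=\max\{8K/c_2,\ C_2\log(2/\lambda)\}.
\]
Thus $g\le C\lambda^{-2}\log(2/\lambda)$ and $g'\le C\log(2/\lambda)$. For a finite vertex set $S$ and a vertex $y$ of a connected graph with at least two vertices, define
\[
W(S)=\frac{|N[S]|}{g}+\frac1{g'}\sum_{v\in S}\log\deg v,\qquad b_m(y)=\max\{W(S)\colon y\in S,\ S\text{ connected},\ |S|\le m\}.
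\]

\begin{prop}\label{prop:trap}
Let $1\le r\le M$ be integers, and suppose that $b_m(y)\ge6m$ for all integers $m\in[r,M]$. Then
\[
\PP^\lambda_G\big(\tau(B(y,r))>e^M\big)\ge1-2^{2-r}.
\]
\end{prop}
\begin{proof}
Put $m_j=2^jr$ for $0\le j\le j^*$, where $m_{j^*}\le M<2m_{j^*}$. Choose connected sets $S_j\ni y$ with $|S_j|\le m_j$ and $W(S_j)\ge6m_j$. We compare the contact process with an auxiliary process whose sites are copies of vertices. The map $\pi$ sends each copy to its original.

\emph{A chain of cells.} Fix $j$. Take a spanning tree of $S_j$ rooted at $y$, and attach each vertex of $N[S_j]\setminus S_j$ to it as a pendant leaf. For $v\in S_j$, the \emph{family} $F^j_v$ is the star formed by $v$ and its children. We use three kinds of \emph{cells}.
\begin{itemize}
\item A \emph{weak cell} at $v$ is a single copy of $v$.
\item A \emph{leaf cell} at $v$ consists of copies of $g$ pendant leaves of $v$. Different leaf cells use different leaves.
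\item A \emph{degree cell} at $v$ is a single copy of $v$. There are $\lfloor\log(\deg v)/g'\rfloor$ of these.
\end{itemize}
Leaf cells and degree cells are called \emph{strong}. At least $W(S_j)-3|S_j|\ge3m_j$ strong cells are available, and we keep exactly $3m_j$.

Define the list of $v\in S_j$ recursively. It consists of a weak cell at $v$, the degree cells at $v$, a second weak cell at $v$, the lists of the children of $v$ in $S_j$, the leaf cells at $v$, and a third weak cell at $v$. Let $\mathcal C_j$ be the list of $y$. It has at most $6m_j$ cells, at least half of which are strong, and any two consecutive cells lie over a common family. Place $\mathcal C_0,\dots,\mathcal C_{j^*}$ next to each other in this order. Each of them begins and ends with a copy of $y$.

\emph{The auxiliary process.} Connect the cells by the bonds of Section~\ref{sec:chain}, with each half-step corresponding to one unit of time for the contact process. Divide the auxiliary time into consecutive slabs of lengths $s_j=2^{40\Gamma_0m_j}$, $0\le j\le j^*$. In slab $j$, keep only the bonds within $\mathcal C_j\cup\mathcal C_{j+1}$, where $\mathcal C_{j^*+1}$ is empty. The bonds act independently, as follows.

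A bond with a degree cell at one of its ends joins two copies of the same vertex. It transmits with probability $1-2^{-K-1}$ if it is vertical, and with probability $p$ otherwise.

Every other bond is a \emph{relay}. Each site of its initial cell is connected to the relay with probability $p$, and the relay is connected to each site of its terminal cell with probability $p$, all independently. We assign each relay to a family that contains the originals of both cells.

\emph{Comparison in one step.} Let $A,D$ be finite vertex sets. Let $\tilde f$ be minus the logarithm of the probability that a given half-step in slab $j$ does not connect $\pi^{-1}A$ to $\pi^{-1}D$. We claim that
\begin{equation}\label{eq:onestep}
\tilde f\le f(A,D).
\end{equation}
Consider a relay with $a$ initial sites in $\pi^{-1}A$ and $d$ terminal sites in $\pi^{-1}D$. Its contribution to $\tilde f$ is
\[
-\log\big[1-(1-(1-p)^a)(1-(1-p)^d)\big]\le2\varphi(pa,pd).
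\]
Within one family, each vertex supplies at most $10$ initial sites and at most $10$ terminal sites of relays. By superadditivity, the relays together contribute at most
\[
\frac{c_1}{8}\sum_{i\in\{j,j+1\}}\ \sum_{v\in S_i}\varphi\big(\lambda|A\cap F^i_v|,\lambda|D\cap F^i_v|\big).
\]
For fixed $i$, families whose centres have depths of equal parity are disjoint. Splitting the sum into four parts and using Lemma~\ref{lem:star}, we bound it by $f(A,D)/2$.

The other bonds contribute at most $2K$ for each degree cell of $\mathcal C_j\cup\mathcal C_{j+1}$ over $A\cap D$. Their total is at most
\[
\frac{4K}{g'}\sum_{v\in A\cap D\colon\log\deg v\ge g'}\log\deg v ,
\]
which is at most $f(A,D)/2$ by Lemma~\ref{lem:degree}. This proves \eqref{eq:onestep}.

\emph{Comparison over many steps.} We claim that, over any sequence of steps, the contact process fails to connect $A$ to $D$ with at most the probability that the auxiliary process fails to connect $\pi^{-1}A$ to $\pi^{-1}D$. We use induction on the number of steps. Let $\tilde D$ be the set of sites that are connected to $\pi^{-1}D$ by all auxiliary steps but the first, sampled independently of the contact process. By the Markov property and the induction hypothesis, the first probability is at most $\E e^{-f(A,\pi\tilde D)}$. By \eqref{eq:onestep} and $\pi^{-1}\pi\tilde D\supset\tilde D$, this is at most the second probability.

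The originals of all sites of $\mathcal C_0$ lie in $B(y,r)$. It therefore suffices to show that the auxiliary process started from $\mathcal C_0$ survives all slabs with the required probability. Note that $s_{j^*}>e^M$.

\emph{Reduction to planar percolation.} Call a leaf cell \emph{occupied} if at least $pg/2$ of its sites are reached, and any other cell occupied if its site is reached. Given the present state, each bond out of an occupied cell makes its terminal cell occupied with probability at least $p^2/2\ge2^{-\Gamma_0/2}$, independently of the other bonds. The vertical bond of a leaf cell fails to do so with probability at most
\[
(1-p)^{pg/2}+e^{-pg/8}\le2^{-K-1}.
\]
Hence the occupied cells dominate the percolation model of Section~\ref{sec:chain}, with the strong cells as strong sites. By Proposition~\ref{prop:chain}, $\mathcal C_j$ has weight $Km_j$.

It follows that $\mathcal C_j$ has a vertical crossing of slabs $j-1$ and $j$ (of slab $0$ only, if $j=0$), except with probability $2s_j2^{-Km_j}\le2^{-m_j}$. Next, a fixed staircase across $\mathcal C_j\cup\mathcal C_{j+1}$ takes time at most $18m_j$ and is open with probability at least $2^{-18\Gamma_0m_j}$. So slab $j$ contains such a left-to-right crossing, except with probability $2^{-m_j}$. This crossing leads from the vertical crossing of $\mathcal C_j$ to that of $\mathcal C_{j+1}$. The total probability of failure is at most $2\sum_j2^{-m_j}\le2^{2-r}$.
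\end{proof}

\subsection{Heavy sets in the local limit and in the finite graphs}\label{sec:local}

\begin{lemma}\label{lem:extinct}
Let $(G,o)$ be infinite and connected. If $\liminf_{m\to\infty}b_m(o)/m\le144$, then
\[
\lambda_1(G)\ge(145\,e\,g)^{-1}e^{-145g'}.
\]
\end{lemma}
\begin{proof}
Put $\alpha=145g$. For infinitely many $m$, every connected $S\ni o$ of size $m$ satisfies $|N[S]|\le\alpha m$ and $\prod_{v\in S}\deg v\le e^{145g'm}$. In site percolation with parameter $1/\alpha$, each such $S$ is the cluster of $o$ with probability at least $(e\alpha)^{-m}$. So there are at most $(e\alpha)^m$ of these sets. Each has at most $\prod_{v\in S}\deg v$ spanning trees. For these $m$, the number $t_m$ of subtrees with $m$ vertices that contain $o$ is thus at most $(e\alpha e^{145g'})^m$.

Consider the contact process with some rate $\nu$, started from $o$. From its graphical representation we build a tree-valued process, started from $\{o\}$. An arrow from the tree to a vertex outside it adds the corresponding edge. A recovery mark at a leaf other than $o$ removes that leaf. A recovery mark at $o$ leads to $\emptyset$ if the tree is $\{o\}$. As long as the tree is finite, it contains the infected set.

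This process is a random walk on an electrical network. Two trees that differ by a leaf are joined by the conductance $\nu^k$, where $k$ is the number of edges of the larger one, and $\{o\}$ is joined to $\emptyset$ by the conductance $1$. The probability of reaching size $m$ before $\emptyset$ is at most the effective conductance between $\{o\}$ and the trees of size $m$. This is at most $m\nu^{m-1}t_m$. If $\nu<(e\alpha)^{-1}e^{-145g'}$, this bound tends to zero along a subsequence. The tree then stays bounded and is absorbed in $\emptyset$ almost surely.
\end{proof}

The next lemma carries heavy sets from the local scale to the linear scale. It is here that connectedness of $G_n$ enters.

\begin{lemma}\label{lem:growth}
Suppose that $\liminf_{m\to\infty}b_m(o)/m>144$ holds $\Q$-almost surely. Then there is $c'>0$ such that
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\P\big(b_m(o_n)<6m\text{ for some integer }m\in[r,c'|V_n|]\big)=0 .
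\]
\end{lemma}
\begin{proof}
Choose constants $R_k$ with $\Q(g|B(o,2^{k+1})|>R_k)\to0$. Fix an integer $J\ge1$. Call $y$ \emph{$k$-good} if $b_{2^i}(y)\ge144\cdot2^i$ for all $k\le i\le J$, and \emph{bad} if it is not $J$-good. Call $y$ \emph{$k$-nice} if it is $k$-good and $g|B(y,2^{k+1})|\le R_k$.

As $k\to\infty$, the root of the limit is $k$-nice with probability tending to one, uniformly in $J\ge k$. Fix $k_0$ for which this probability exceeds $3/4$. Given $\delta>0$, choose $k\ge k_0$ and then $J\ge k$ such that, with high probability, $G_n$ has the following properties:
\begin{itemize}
\item at least half of its vertices are $k_0$-nice;
\item at most a fraction $\delta$ are not $k$-nice;
\item at most a fraction $\delta/(1000R_k)$ are bad.
\end{itemize}
This is possible by local convergence in probability. Fix such a graph, with $N$ vertices.

The cube of a connected graph with at least three vertices is Hamiltonian \cite{Kar}. So we can order the vertices cyclically, with consecutive ones at distance at most $3$. For a subset $Z$ of the cycle and $\theta>0$, the one-sided maximal inequality says that at most $2|Z|/\theta$ points begin an interval in which $Z$ has density above $\theta$. Hence all but $6\delta N$ vertices $x$ have the following property. For every $t\le N$, at least $t/2$ of the first $t$ vertices starting from $x$ are $k$-nice, and the number $\beta_t$ of bad ones is at most $t/(1000R_k)$. Fix such an $x$. Taking $t=1$ shows that $x$ is $k$-nice.

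We grow a connected set $S$ from $\{x\}$ by processing the vertices in this order. Bad vertices are skipped. For any other vertex $y$, we go through $i=J,J-1,\dots$ for as long as $i\ge0$ and $y$ is $i$-good. At level $i$, choose a connected $S_i(y)\ni y$ with $|S_i(y)|\le2^i$ and $W(S_i(y))\ge144\cdot2^i$. If
\[
W(S\cup S_i(y))-W(S)\ge72\cdot2^i,
\]
we add $S_i(y)$ to $S$, together with a shortest path from $y$ to $S$.

The function $W$ is additive on sets with disjoint closed neighbourhoods. So after this step, whether or not anything was added, $N[S]$ meets $N[S_i(y)]$. In particular,
\begin{equation}\label{eq:near}
d(y,N[S])\le2^i .
\end{equation}
An addition at a level $i<J$ uses at most $4\cdot2^i$ new vertices, by \eqref{eq:near} at level $i+1$. An addition at level $J$ uses at most $4\cdot2^J+3\beta$ new vertices, where $\beta$ is the number of bad vertices skipped immediately before $y$. This follows from \eqref{eq:near} for the preceding vertex that is not bad.

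Let $s_t$ and $W_t$ be the values of $|S|$ and $W(S)$ after $t$ vertices have been processed. We have shown that
\[
s_t\le1+W_t/18+3\beta_t,\qquad s_1\le2^{J+3},\qquad s_{t+1}\le s_t+2^{J+3}+3\beta_{t+1}.
\]
Also $W_t\ge144$, by the very first step.

By \eqref{eq:near}, every processed $k$-nice vertex is within distance $2^k$ of $N[S]$. At most $R_k/g$ such vertices are within distance $2^k$ of any given vertex. Hence $W_t\ge t/(2R_k)$. The same argument with $k_0$ gives $W_N\ge N/(2R_{k_0})$. It follows that $3\beta_t\le W_t/144$ and $3\beta_{t+1}\le2W_t/144$, and therefore
\[
s_{t+1}\le W_t/12+2^{J+3}.
\]

Now put $c'=1/(12R_{k_0})$, which does not depend on $\delta$, and let $2^{J+4}\le m\le c'N$. There is a first $t$ with $W_t\ge6m$, and for this $t$ we have $s_t\le m/2+2^{J+3}\le m$. Thus $b_m(x)\ge6m$.
\end{proof}

\subsection{Lower bounds on the metastable density}\label{sec:density}
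We now allow all $\lambda>0$. The next result says that a surviving infection cannot hide from an invariant set, once the rate is raised slightly.

\begin{prop}\label{prop:nohide}
Let $(G,X,o)$ be a unimodular connected random graph with a marked vertex set $X$. Let $r\in\N$ and $0<\lambda'<\lambda$. Let $\mathcal H$ be the event that, at some time, the infected set contains $B(y,r)$ for some $y\in X$. Then, almost surely on $\{X\ne\emptyset\}$, the processes started from $o$ satisfy
\[
\PP^\lambda_G(\mathcal H)\ge\PP^{\lambda'}_G(\tau(o)=\infty).
\]
\end{prop}
\begin{proof}
Fix $\lambda''\in(\lambda',\lambda)$ and $\varepsilon\in(0,1)$ with $\lambda'\le(1-\varepsilon)^2\lambda''$. Couple the three processes monotonically, and assume $X\neq\emptyset$.

\emph{A ghost field.} For each vertex $z$, put $r_z=r+d(z,X)$ and $B_z=B(z,r_z)$. On each directed edge of $B_z$, reserve for $z$ an independent family of arrows of rate
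\[
a_z=(\lambda-\lambda'')\,2^{-r_z}/|B(z,2r_z)| .
\]
If $v\in B_z$, then $B(v,r_z)$ contains $z$ and is contained in $B(z,2r_z)$. So the rates $a_z$ sum to at most $\lambda-\lambda''$ on each edge. The reserved arrows can thus be taken from those that the $\lambda''$-process does not use.

Divide time into slots of length $\delta_z=1/(4|B_z|)$. Call a slot \emph{lucky} for $z$ if the arrows reserved for $z$ in it lead from $z$ to all of $B_z$, ignoring recoveries. This has some probability $p_z>0$. Place ghost points at $z$ at rate $h_z=p_z/\delta_z$. A slot contains a ghost point with probability at most $p_z$. We may therefore couple so that every slot containing a ghost point is followed by a lucky slot.

Let $q(A)$ be the probability that the $\lambda''$-process started from $A$ never hits a ghost point. Confine this process to a finite set, and suppose that it first hits a ghost point at $(z,t)$. With conditional probability at least $1/2$, there is no recovery in $B_z$ during $[t,t+2\delta_z]$. The $\lambda$-process then infects all of $B_z$, so $\mathcal H$ occurs. Letting the finite set grow, we obtain
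\begin{equation}\label{eq:ghost}
\PP^\lambda_G(\mathcal H\mid\xi_0=\{y\})\ge\varepsilon/2\qquad\text{for all }y\notin U:=\{y\colon q(\{y\})\ge1-\varepsilon\}.
\end{equation}

\emph{A bound inside $U$.} Let $\Lambda$ be finite, and define $q_\Lambda\ge q$ in the same way for the process confined to $\Lambda$. Put $h(A)=\sum_{z\in A}h_z$. For $y\notin A$, let $n_y(A)$ be the number of neighbours of $y$ in $A$, and let
\[
u_y(A)=1-q_\Lambda(A\cup\{y\})/q_\Lambda(A).
\]
By the Harris inequality, $0\le u_y(A)\le\varepsilon$ if $y\in U$. Writing $u^-_x=u_x(A\setminus\{x\})$, the Feynman--Kac equation for $q_\Lambda$ reads
\[
\sum_{x\in A}\frac{u_x^-}{1-u^-_x}-\lambda''\sum_{y\in\Lambda\setminus A}n_y(A)u_y(A)=h(A).
\]
Let $L'$ be the generator of the $\lambda'$-process confined to $U\cap\Lambda$. For $A\subset U\cap\Lambda$, our choice of $\varepsilon$ gives
\[
q_\Lambda(A)\,L'(1/q_\Lambda)(A)=-\sum_{x\in A}u^-_x+\lambda'\sum_{y\in(U\cap\Lambda)\setminus A}n_y(A)\frac{u_y(A)}{1-u_y(A)}\le-(1-\varepsilon)h(A).
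\]
Let $\gamma(y,x)$ be the expected total time for which $x$ is infected in the $\lambda'$-process started from $y$ and confined to $U$. We apply Dynkin's formula, use $1/q_\Lambda\ge1$, and let $\Lambda$ grow. This yields
\[
\sum_{x\in U}h_x\gamma(y,x)\le\varepsilon/(1-\varepsilon)^2\qquad\text{for all }y\in U .
\]

By self-duality, $\gamma$ is symmetric. Send mass $h_x\gamma(x,y)$ from $x\in U$ to $y\in U$. The mass-transport principle \cite{AL} shows that $\sum_y\gamma(x,y)<\infty$ for all $x\in U$, almost surely. Hence the $\lambda'$-process confined to $U$, started from any one vertex, visits finitely many vertices and dies out.

\emph{Conclusion.} Let $E_k$ be the event that the $\lambda$-process occupies a vertex outside $U$ at some time $t\ge k$. We claim that survival of the $\lambda'$-process implies $E_k$ almost surely.

Suppose first that the $\lambda'$-process visits only finitely many vertices outside $U$ up to time $k$, and none afterwards. Its part in $U$ is then covered by finitely many processes confined to $U$, so it dies out. Suppose next that it visits infinitely many vertices outside $U$ up to time $k$. Their first infectious periods are independent exponentials, so almost surely one of them is still infected at time $k+1$. This proves the claim.

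Let $\mathcal F_k$ be generated by the graphical representation up to time $k$. By \eqref{eq:ghost} and the strong Markov property, applied in finite subgraphs that exhaust $G$,
\[
\PP^\lambda_G(\mathcal H\mid\mathcal F_k)\ge\tfrac\varepsilon2\,\PP^\lambda_G(E_k\mid\mathcal F_k)\ge\tfrac\varepsilon2\,\PP^\lambda_G\Big(\bigcap_jE_j\Bigm|\mathcal F_k\Big).
\]
By L\'evy's zero-one law, $\mathcal H$ occurs almost surely on $\bigcap_jE_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The density is stochastically decreasing in time, so \eqref{eq:upper} also holds for times that depend on $G_n$. It therefore suffices to show that $\liminf_n\E^\lambda\rho_n(t_n)\ge\eta_\lambda$. By self-duality, $\E^\lambda\rho_n(t_n)=\P^\lambda(\xi^{o_n}_{t_n}\ne\emptyset)$.

Fix $\varepsilon>0$ and $\lambda'<\lambda$. By \eqref{eq:noholes} and Markov's inequality, there is $r$ such that the sets
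\[
X_n=\big\{y\in V_n\colon\PP^\lambda_{G_n}\big(\xi^{B(y,r)}_{t_n}=\emptyset\big)\le\varepsilon\big\}
\]
satisfy $\liminf_n\P(o_n\in X_n)\ge1-\varepsilon$. Pass to a subsequence that attains $\liminf_n\E^\lambda\rho_n(t_n)$ and along which $(G_n,X_n,o_n)$ converges in distribution. The limit $(G,X,o)$ is unimodular, its graph has law $\Q$, and $\P(X=\emptyset)\le\varepsilon$. Proposition~\ref{prop:nohide} gives $\P^\lambda(\mathcal H)\ge\eta_{\lambda'}-\varepsilon$.

Let $\mathcal H_R$ be the event that the process confined to $B(o,R)$ achieves $\mathcal H$ by time $R$. These events increase to $\mathcal H$, and their probabilities converge along the subsequence. Once $\mathcal H_R$ has occurred in $G_n$, the process survives for a further time $t_n$ with probability at least $1-\varepsilon$. Hence
\[
\liminf_n\E^\lambda\rho_n(t_n)\ge(1-\varepsilon)(\eta_{\lambda'}-\varepsilon).
\]
Let $\varepsilon\downarrow0$ and $\lambda'\uparrow\lambda$.
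\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $g$, $g'$ and $b_m$ for the rate $\min\{\lambda,1\}$. By the bounds on $g$ and $g'$, there are universal $c_*\in(0,1)$ and $C_*>0$ such that
\[
(145\,e\,g)^{-1}e^{-145g'}\ge c_*\min\{\lambda,1\}^{C_*}.
\]
Under \eqref{eq:hyp}, Lemma~\ref{lem:extinct} shows that $\liminf_mb_m(o)/m>144$ almost surely. Let $c'$ be given by Lemma~\ref{lem:growth}, and put $c=c'/2$. Proposition~\ref{prop:trap} with $M=\lfloor c'|V_n|\rfloor$ and monotonicity in the rate yield
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\P^\lambda\big(\tau(B(o_n,r))\le e^{c|V_n|}\big)=0 .
\]
This implies (a). It also gives \eqref{eq:noholes} for all $t_n\le e^{c|V_n|}$, so (b) follows from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The lower bound is \eqref{eq:lower}. If $\lambda_1(\Q)<c_*$, then every $\lambda>(\lambda_1(\Q)/c_*)^{1/C_*}$ satisfies \eqref{eq:hyp}, and Theorem~\ref{thm:main}(a) gives the upper bound.
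\end{proof}

\end{document}
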